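\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sdp}{\operatorname{sdp}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\one}{\mathbf{1}}
\algnewcommand{\Input}{\item[\textbf{Input:}]}
\algnewcommand{\Output}{\item[\textbf{Output:}]}

\title{Near-Tight SDP Gaps for Hypergraph Vertex Cover\\ from Piecewise Affine Partitions}
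\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $k\ge3$, we show that the semidefinite relaxation of vertex cover in $n$-vertex $k$-uniform hypergraphs has integrality gap $k-O\bigl((\log\log n)^4/\log n\bigr)$, even with all $\ell_1$ inequalities and any constant number of Sherali--Adams rounds. This matches the ratio $k-\Omega(\log\log n/\log n)$ of Halperin's algorithm up to a power of $\log\log n$ in the second term. In particular, Karakostas's improvement to $2-\Omega(1/\sqrt{\log n})$ for graphs has no hypergraph analogue for these relaxations.

The gap comes from a family of only polynomially many subsets of an $L$-element set that, for the purpose of forming near-partitions into $k$ parts, behaves like the family of all subsets of density $1/k$. If small perturbations of the uniform distribution on this family cannot be coupled into a near-partition, then duality gives a Lipschitz certificate. We show that such a certificate is almost additive when $k\ge3$, and we bound its variance by following a potential function from single points up through larger and larger subcubes. The resulting transportation inequality excludes large independent sets in a power of the family.
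\end{abstract}

\section{Introduction}

A vertex cover of a $k$-uniform hypergraph is a set of vertices that meets every edge. The vertices of a maximal matching form a cover at most $k$ times larger than the optimum, and the constant $k$ is hard to improve. Approximation within $k-1-\varepsilon$ is NP-hard for $k\ge3$~\cite{DGKR05}. Approximation within $k-\varepsilon$ is Unique-Games-hard for every $k$~\cite{KR08}, and NP-hard for $k\ge4$ by a recent direct reduction~\cite{KM26}.

What remains to be understood is the vanishing amount, as a function of the number $n$ of vertices, by which the factor $k$ can be beaten. This has been studied through algorithms and through integrality gaps. For graphs, Bar-Yehuda and Even~\cite{BE85} and Monien and Speckenmeyer~\cite{MS85} obtained the ratio $2-\Omega(\log\log n/\log n)$. For hypergraphs, Krivelevich~\cite{Kri97} saved an inverse polynomial term. Halperin~\cite{Hal02} then used semidefinite programming (SDP) to reach $k-\Omega(\log\log n/\log n)$ for every fixed $k$. Karakostas~\cite{Kar09} later added triangle inequalities to the SDP and applied the structure theorem of Arora, Rao, and Vazirani~\cite{ARV09}, obtaining $2-\Omega(1/\sqrt{\log n})$ for graphs. For $k\ge3$, the order of Halperin's saving has, to our knowledge, never been improved.

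The work on integrality gaps explains the situation for graphs. Kleinberg and Goemans~\cite{KG98} and Charikar~\cite{Cha02} proved gaps of $2-o(1)$. Constructions based on Frankl--R\"odl graphs~\cite{FR87} give a gap of $2-O(\sqrt{\log\log n/\log n})$ for Karakostas's relaxation and for several stronger ones~\cite{HMM08,GMPT10}. Thus the saving available from these relaxations is $(\log n)^{-1/2+o(1)}$ when $k=2$. For $k\ge3$, it was not known whether triangle inequalities yield the same saving or whether Halperin's $(\log n)^{-1+o(1)}$ is the limit.

We prove that Halperin's exponent is the correct one. Write $\tau(H)$ for the size of a smallest vertex cover of $H$, and $\sdp_r(H)$ for the value of the SDP strengthened by the level-$r$ Sherali--Adams constraints (Definition~\ref{def:sdp}). These constraints include the triangle inequalities.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $C$ such that, for all sufficiently large $n$, some $k$-uniform hypergraph $H$ on $n$ vertices satisfies
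\[
\tau(H)\ge\Bigl(1-\frac1{\log n}\Bigr)n,
\qquad
\sdp_r(H)\le\Bigl(\frac1k+C(8r)^r\,\frac{(\log\log n)^4}{\log n}\Bigr)n
\quad\text{for every } r\ge k.
\]
The second bound holds even if the SDP solution must satisfy all $\ell_1$ inequalities. Consequently, for fixed $r\ge k$, the worst-case integrality gap on $n$ vertices satisfies
\[
k-O\Bigl(\frac{(\log\log n)^4}{\log n}\Bigr)
\;\le\;\max_H\frac{\tau(H)}{\sdp_r(H)}\;\le\;
k-\Omega\Bigl(\frac{\log\log n}{\log n}\Bigr).
\]
The gap remains $k-(\log n)^{-1+o(1)}$ whenever $k\le r=o(\log\log n/\log\log\log n)$.
\end{theorem}

The upper bound on the gap is Halperin's, and our contribution is the lower bound. The theorem concerns relaxations and is not a hardness result. It does not cover hierarchies such as sum-of-squares, which also require positive semidefiniteness after conditioning.

Our instances can be seen as hypergraph versions of the Frankl--R\"odl graphs in which the hypercube is replaced by a much smaller set system. The idea of improving a gap by shrinking the hypercube is that of the short code of Barak et al.~\cite{BGH15}, although our set system and its analysis are different. We first recall the relaxation and its rounding, which show what the construction has to achieve.

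\paragraph{Notation.}
A set of vertices is \emph{independent} if it contains no edge, and $\alpha(H)=n-\tau(H)$ is the largest size of such a set. We write $[m]:=\{1,\ldots,m\}$, $\Z_k$ for the integers modulo $k$, and $\one_S$ for the indicator function of $S$. For a real random variable $Z$, let $\|Z\|:=(\E Z^2)^{1/2}$. The relative entropy of $\nu$ with respect to $\mu$ is $\KL(\nu\|\mu)$, and $\Phi^c$ is the upper tail of a standard Gaussian. Logarithms are natural unless a base is shown. The uniformity $k\ge3$ is fixed throughout, and implicit constants may depend on it.

\subsection{The Sherali--Adams SDP Rounding Framework}\label{subsec:framework}

We use the standard combination of local distributions with one semidefinite constraint, as studied in~\cite{RS09,KS09,BGMT12}. The variable $x_v$ equals $1$ when $v$ is in the cover.

\begin{definition}[Level-$r$ solution]\label{def:sdp}
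Let $H=(V,E)$ be $k$-uniform and let $r\ge k$. A \emph{level-$r$ solution} assigns a probability distribution $D_S$ on $\{0,1\}^S$ to each $S\subseteq V$ with $|S|\le r$, so that:
\begin{enumerate}[(i)]
\item every assignment in the support of $D_S$ covers all edges contained in $S$;
\item if $T\subseteq S$, then the marginal of $D_S$ on $T$ is $D_T$;
\item the matrix $M$ indexed by $\{0\}\cup V$, with entries $M_{00}=1$, $M_{0v}=M_{v0}=\Pr[x_v=1]$, and $M_{uv}=\Pr[x_u=x_v=1]$, is positive semidefinite.
\end{enumerate}
Its \emph{value} is $\sum_v M_{0v}$, and $\sdp_r(H)$ is the least value of a level-$r$ solution. A solution is \emph{realizable} if $M$ is the moment matrix of a single distribution on $\{0,1\}^V$, which need not be supported on covers.
\end{definition}

The distances $\Pr[x_u\ne x_v]$ of a realizable solution form a convex combination of cut metrics. Hence the solution satisfies every inequality valid for $\ell_1$ metrics, including all triangle and hypermetric inequalities. For graphs, requiring this makes the relaxation exact~\cite{HMM08}.

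Halperin's algorithm uses Gaussian threshold rounding, following Karger, Motwani, and Sudan~\cite{KMS98}. Here is a version for Definition~\ref{def:sdp}, with unoptimized constants.

\begin{algorithm}[H]
\caption{Gaussian rounding for hypergraph vertex cover}\label{alg:round}
\begin{algorithmic}[1]
\Input A hypergraph $H=(V,E)$, a level-$k$ solution with marginals $p_v=M_{0v}$, and $\gamma,s>0$.
\Output A vertex cover of $H$.
\State Let $X=\{v: kp_v\ge1+\gamma\}$ and $U=\{v:1-(k-1)\gamma\le kp_v<1+\gamma\}$.
\State Sample a centered Gaussian vector $(\xi_v)_{v\in V}$ with covariances $M_{uv}-p_up_v$.
\State Let $I=\{v\in U:\xi_v\ge s/(2\sqrt k)\}$. If $I$ contains an edge, replace $I$ by $\varnothing$.
\State \Return $X\cup(U\setminus I)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Halperin~\cite{Hal02}]\label{lem:halperin}
For all sufficiently large $n$, every $n$-vertex $k$-uniform hypergraph satisfies $\tau(H)\le\frac{k}{1+\gamma}\sdp_k(H)$, where $\gamma=\frac{\log\log n}{8(k+1)\log n}$.
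\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg:round} with $s=\sqrt{\log\log n}$. Every edge $e$ has $\sum_{v\in e}p_v\ge1$. An edge that misses $X$ therefore lies in $U$, so the output is a cover.

For an edge $e\subseteq U$, the variable $\sum_{v\in e}x_v-1$ takes values in $[0,k]$ and has mean at most $\gamma$. Its variance, which is also the variance of $\sum_{v\in e}\xi_v$, is at most $k\gamma$. The probability that every vertex of $e$ passes the threshold is thus at most $\exp(-s^2/(8\gamma))=n^{-k-1}$. So $I$ is discarded with probability at most $1/n$.

Each $v\in U$ has $\Var\xi_v=p_v(1-p_v)\ge1/(4k)$. It follows that $v\in I$ with probability at least $\Phi^c(s)-1/n=(\log n)^{-1/2-o(1)}\ge2k\gamma$. Since $(1-2k\gamma)(1+\gamma)\le1-(k-1)\gamma\le kp_v$, the vertex $v$ is output with probability at most $kp_v/(1+\gamma)$. The same bound is immediate outside $U$, and we sum over $v$.
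\end{proof}

The critical instances are therefore those with marginals $1/k+O(\varepsilon)$, for which the rounding finds an independent set of density $n^{-O(\varepsilon)}$. In a graph, the two ends of an edge are then almost complementary. The triangle inequality preserves this relation along walks of length about $1/\varepsilon$, which is what the argument of~\cite{ARV09,Kar09} exploits. In a hypergraph, no two vertices of an edge need be so closely related.

Now consider the natural gap instance. Its vertices are the subsets of density $1/k$ of a set of $N$ labels, and $k$ subsets form an edge if they cover all but an $\varepsilon$ fraction of the labels. The subsets containing a random label meet any given edge with probability at least $1-\varepsilon$, and this leads to an SDP solution of value $(1/k+O(\varepsilon))n$. However, thresholding a random signed sum over the labels gives an independent set of density $\exp(-O(1+\varepsilon^2N))$. So we need $N\gg1/\varepsilon^2$. Since $\log n=\Theta(N)$, this construction cannot go below $\varepsilon=1/\sqrt{\log n}$.

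\subsection{Outline of the Proof}\label{subsec:outline}

Theorem~\ref{thm:main} is a special case of the following tradeoff.

\begin{theorem}\label{thm:tradeoff}
For every $k\ge3$ there is $c>0$ with the following property. For all sufficiently large $n$ and all $1/\log n\le\varepsilon\le1/4$, there is a $k$-uniform hypergraph $H$ on $n$ vertices with
\[
\alpha(H)\le(k+1)\,n^{1-c\varepsilon/\log^3(1/\varepsilon)}
\]
that has, for every $r\ge k$, a realizable level-$r$ solution of value at most $\bigl(\frac1k+3(8r)^r\varepsilon\bigr)n$.
\end{theorem}

The theorem is also of interest for constant $\varepsilon$. Given a $3$-uniform hypergraph with an independent set of size $(2/3-\varepsilon)n$, the SDP algorithm of Krivelevich, Nathaniel, and Sudakov~\cite{KNS01} finds one of size $n^{1-6\varepsilon-o(1)}$. Theorem~\ref{thm:tradeoff} shows that a loss nearly linear in $\varepsilon$ is unavoidable when rounding a solution of any fixed level.

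We still use at least $1/\varepsilon^2$ labels, but we keep far fewer subsets. The labels are divided into $B$ blocks of size $L=2^m\approx1/\varepsilon$. Within a block we allow only a family $\Omega$ of size $2^{O(m)}$, consisting of zero sets of piecewise affine functions $\{0,1\}^m\to\Z_k$. A vertex chooses one member of $\Omega$ in each block, so $\log n$ is of order $B\log L$ rather than $BL$.

To bound the independence number, we show that any dense set of vertices contains $k$ members that nearly cover the labels. Marton's coupling method~\cite{Mar96} reduces this to a statement about one block. Let $\mu$ be uniform on $\Omega$. We need to couple arbitrary distributions $\nu_1,\ldots,\nu_k$ on $\Omega$ so that the expected uncovered fraction is at most
\begin{equation}\label{eq:goal}
\frac1L+O(m^2)\sum_{i=1}^k\KL(\nu_i\|\mu).
\end{equation}
As in the work of Bobkov and G\"otze~\cite{BG99}, we pass to the dual. An obstruction to such a coupling is a tuple of Lipschitz functions of sets whose sum is nonpositive on every partition. We call this tuple a certificate. To prove~\eqref{eq:goal}, it suffices to show that each function in a certificate has variance $O(1/L)$, up to a term proportional to the average slack of the partition constraints.

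For an additive function of sets, this variance bound follows from pairwise independence. The difficulty is that a certificate is only known to be Lipschitz, and Lipschitz functions on so small a family need not concentrate. This is where $k\ge3$ enters. By exchanging elements between two parts of a partition while the other parts stay fixed, we show that a certificate is almost additive over a few prescribed pieces of the block. We choose these pieces so that the contribution of a subcube splits into almost orthogonal contributions from its two halves. A potential function records the total squared contribution at each depth. It is at most $1/L$ on single points, and it grows only by an amount controlled by the slack at each of the $m$ steps up to the whole block.

It remains to build the SDP solution. A random label leaves each edge uncovered with probability at most $\varepsilon$. Since an edge has at least three vertices, we can remove this error by changing only moments of order at least three, which leaves the semidefinite constraint intact.

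\subsection{Organization of the Paper}

Section~\ref{subsec:duality} introduces certificates and relates them to couplings (Lemma~\ref{lem:duality}). Section~\ref{subsec:frames} defines the family $\Omega$ and proves near-additivity (Lemma~\ref{lem:additive}). In Section~\ref{subsec:variance}, we analyze the potential function and deduce~\eqref{eq:goal} (Lemma~\ref{lem:transport}). Section~\ref{subsec:proof} proves Theorem~\ref{thm:tradeoff}. Appendix~\ref{app:local} constructs the local distributions, and Appendix~\ref{app:main} chooses the parameters for Theorem~\ref{thm:main}.

\section{Piecewise Affine Partitions}\label{sec:partitions}

In this section we work inside one block. Fix $m\ge1$, and let $Q:=\{0,1\}^m$ and $L:=2^m$. For $A_1,\ldots,A_k\subseteq Q$, define
\[
\cost(A_1,\ldots,A_k):=\frac{|Q\setminus(A_1\cup\cdots\cup A_k)|}{L}.
\]

\subsection{Couplings and Certificates}\label{subsec:duality}

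We begin with the objects that witness the absence of a cheap coupling.

\begin{definition}[Certificate]\label{def:certificate}
A \emph{certificate} is a tuple of functions $f_1,\ldots,f_k:2^Q\to\R$ such that:
\begin{enumerate}[(i)]
\item $|f_i(A)-f_i(A')|\le|A\mathbin{\triangle}A'|/L$ for all $i\in[k]$ and $A,A'\subseteq Q$;
\item $\sum_if_i(A_i)\le0$ whenever $A_1,\ldots,A_k$ are pairwise disjoint and have union $Q$.
\end{enumerate}
\end{definition}

In particular, any two values of $f_i$ differ by at most $1$. The next lemma is Kantorovich duality for $k$ marginals.

\begin{lemma}\label{lem:duality}
For any distributions $\nu_1,\ldots,\nu_k$ on $2^Q$, there are a coupling $(A_1,\ldots,A_k)$ of them and a certificate $(f_1,\ldots,f_k)$ such that
\[
\E\cost(A_1,\ldots,A_k)\le\sum_{i=1}^k\E_{\nu_i}f_i .
\]
\end{lemma}

\begin{proof}
Minimizing the expected cost over couplings is a feasible, bounded linear program. By duality, its optimum equals $\sum_i\E_{\nu_i}f_i$ for some functions satisfying
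\begin{equation}\label{eq:dual}
\sum_if_i(A_i)\le\cost(A_1,\ldots,A_k)\qquad\text{for all }A_1,\ldots,A_k\subseteq Q.
\end{equation}
For $i=1,\ldots,k$ in turn, replace $f_i$ by the function
\[
A_i\longmapsto\min_{(A_j)_{j\ne i}}\Bigl(\cost(A_1,\ldots,A_k)-\sum_{j\ne i}f_j(A_j)\Bigr).
\]
This preserves~\eqref{eq:dual} and does not decrease any value of $f_i$. The new function is a minimum of functions with the Lipschitz property~(i), so it has that property as well. Property~(ii) follows from~\eqref{eq:dual}.
\end{proof}

We will compare expectations under $\nu_i$ with expectations under a fixed distribution by means of the following standard bound.

\begin{fact}[Entropy inequality]\label{fact:entropy}
Let $\mu,\nu$ be distributions on a finite set, and let $f$ satisfy $|f-\E_\mu f|\le1$. For every $0<\theta\le1$,
\[
\E_\nu f\le\E_\mu f+\theta\Var_\mu f+\frac1\theta\KL(\nu\|\mu).
\]
\end{fact}

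Indeed, Jensen's inequality gives $\E_\nu h\le\KL(\nu\|\mu)+\log\E_\mu e^h$ for every $h$. Take $h=\theta(f-\E_\mu f)$ and use $e^u\le1+u+u^2$ for $|u|\le1$.

\subsection{Additivity from Exchanges}\label{subsec:frames}

Call $w:Q\to\Z_k$ \emph{affine} if $w(x)=w_0+w_1x_1+\cdots+w_mx_m$ with all $w_i\in\Z_k$. For $y\in Q$ and $0\le t\le m$, let
\[
S_t(y):=\{x\in Q:x_1=y_1,\ldots,x_t=y_t\}.
\]
Thus $S_0(y)=Q$ and $S_m(y)=\{y\}$. Our sets are obtained by shifting an affine function separately on four pieces of $Q$.

\begin{definition}[Frames and patterns]\label{def:frame}
A \emph{frame} is a triple $F=(w,t,y)$, where $w$ is affine, $t\in[m]$, and $y\in Q$. We call $t$ its \emph{depth}. With $S:=S_{t-1}(y)$, its four \emph{pieces} are
\begin{align*}
P_0&:=\{x\in S:x_t=0\},& P_1&:=\{x\in S:x_t=1\},\\
P_2&:=\{x\notin S:x_t=0\},& P_3&:=\{x\notin S:x_t=1\}.
\end{align*}
A \emph{pattern} is a vector $c=(c_0,c_1,c_2,c_3)\in\Z_k^4$. A frame and a pattern determine the set
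\[
A(F,c):=\Bigl\{x\in Q:w(x)+\sum_{p=0}^3c_p\one_{P_p}(x)=0\Bigr\}.
\]
Let $\Omega$ be the set of all pairs $(F,c)$, and let $\mu$ be the uniform distribution on $\Omega$.
\end{definition}

The pieces $P_2$ and $P_3$ are empty when $t=1$, and different elements of $\Omega$ may determine the same set. Neither fact affects the argument. We regard a function of subsets of $Q$ as a function on $\Omega$ through $A(F,c)$. Note that
\begin{equation}\label{eq:size}
|\Omega|=k^{m+5}\,m\,2^m\le k^{8m},
\qquad
\E_\mu|A(F,c)|=\frac Lk .
\end{equation}

A \emph{split} is a tuple of patterns $(c^1,\ldots,c^k)$ such that $(c^1_p,\ldots,c^k_p)$ is a permutation of $\Z_k$ for each $p$. There are $(k!)^4$ splits, and each pattern of a uniformly random split is uniform. For every frame $F$ and every split, the sets $A(F,c^1),\ldots,A(F,c^k)$ partition $Q$.

Fix a certificate $(f_1,\ldots,f_k)$. The \emph{slack} of a split in the frame $F$ is the nonnegative number $-\sum_if_i(A(F,c^i))$. Let $s(F)$ be the largest slack of a split in $F$, and define
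\[
\sigma:=-\sum_{i=1}^k\E_\mu f_i,
\qquad
\sigma_t:=\E_{w,y}\,s(w,t,y),
\qquad
\Lambda:=\sum_{t=1}^m\sqrt{\sigma_t}.
\]
Here $\sigma$ is the average slack over all frames and splits. The maximum of $(k!)^4$ nonnegative numbers is at most $(k!)^4$ times their average. Together with Cauchy--Schwarz, this gives
\begin{equation}\label{eq:Lambda}
\Lambda^2\le m\sum_{t=1}^m\sigma_t\le(k!)^4m^2\sigma .
\end{equation}

Now fix also an index $i\in[k]$. For a given frame $F$, write
\begin{equation}\label{eq:g}
\varphi(c):=f_i(A(F,c)),
\qquad
g_p(a):=\varphi(ae_p)-\E_{j\in\Z_k}\varphi(je_p),
\end{equation}
where $e_0,\ldots,e_3$ are the standard basis vectors of $\Z_k^4$. Each $g_p$ has mean zero on $\Z_k$. Changing $c_p$ changes $A(F,c)$ only inside $P_p$, so the Lipschitz property gives
\begin{equation}\label{eq:g-bound}
|g_p(a)|\le\frac{|P_p|}L,
\qquad
|g_p(a)-g_p(b)|\le\frac{|P_p|}L .
\end{equation}

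\begin{lemma}[Near-additivity]\label{lem:additive}
If the patterns $c$ and $c'$ differ in at most $h$ coordinates, then
\[
\Bigl|\varphi(c)-\varphi(c')-\sum_{p=0}^3\bigl(g_p(c_p)-g_p(c'_p)\bigr)\Bigr|\le2h\,s(F).
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $i=1$. Write $c^{p\to a}$ for the pattern $c$ with coordinate $p$ set to $a$. Fix $p$ and distinct $a,b\in\Z_k$, and put
\[
\Delta(c):=\varphi(c^{p\to a})-\varphi(c^{p\to b}).
\]
Then $\Delta(0)=g_p(a)-g_p(b)$. We show that $|\Delta(c)-\Delta(0)|\le2s(F)$ for every $c$. The lemma follows by changing one coordinate at a time.

Since $k\ge3$, there is a pattern $d$ with $d_q\notin\{c_q,0\}$ for every $q\ne p$. Put
\[
\Delta':=f_2\bigl(A(F,d^{p\to a})\bigr)-f_2\bigl(A(F,d^{p\to b})\bigr).
\]
The patterns $c^{p\to a}$ and $d^{p\to b}$ differ in every coordinate, so they extend to a split
\[
(c^{p\to a},\,d^{p\to b},\,c^3,\ldots,c^k).
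\]
Exchanging coordinate $p$ between the first two patterns gives a second split
\[
(c^{p\to b},\,d^{p\to a},\,c^3,\ldots,c^k).
\]
Both slacks lie in $[0,s(F)]$. Subtracting them gives $|\Delta(c)-\Delta'|\le s(F)$. By the choice of $d$, the same argument applies with the zero pattern in place of $c$, and it gives $|\Delta(0)-\Delta'|\le s(F)$. The triangle inequality finishes the proof.
\end{proof}

\section{The Potential Function}\label{sec:potential}

We keep the certificate and the index $i$ fixed. For a function $u:Q\to\Z_k$, abbreviate
\[
f(u):=f_i(\{x\in Q:u(x)=0\}).
\]
For an affine $w$ and a set $S\subseteq Q$, define the \emph{contribution} of $S$ by
\[
G(S,w):=f(w)-\E_{j\in\Z_k}f(w+j\one_S).
\]
The Lipschitz property gives $|G(S,w)|\le|S|/L$. Our potential at depth $t\in\{0,\ldots,m\}$ is the expected sum of the squared contributions of the $2^t$ subcubes of that depth:
\[
V_t:=2^t\,\E_{w,y}\,G(S_t(y),w)^2 .
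\]

\subsection{Bounding the variance}\label{subsec:variance}

To see why this is the right quantity, suppose that $f_i(A)=\sum_{x\in A}\lambda_x$ with $|\lambda_x|\le1/L$. Then $G(S,w)=\sum_{x\in S}\lambda_x(\one[w(x)=0]-1/k)$. The values of a random affine function are pairwise independent, so $V_t$ does not depend on $t$. At $t=m$ it is plainly at most $1/L$, and at $t=0$ it is the variance of $f(w)$. For a general certificate, the same conclusion holds up to the slack.

\begin{lemma}\label{lem:potential}
For every $t\in[m]$, we have $\sqrt{V_{t-1}}\le\sqrt{V_t}+5\sqrt{\sigma_t}$. Consequently,
\[
\sqrt{V_t}\le L^{-1/2}+5\Lambda\qquad\text{for all }0\le t\le m.
\]
\end{lemma}

\begin{proof}
Fix $t$. Let $w$, $y$, and $j\in\Z_k$ be independent and uniform, and let $F=(w,t,y)$. We use the notation of Definition~\ref{def:frame} and~\eqref{eq:g}, and we put $\rho:=|S|/L=2^{1-t}$.

We first relate $g_0$ and $g_1$ to the contributions of the two halves of $S$. The affine function $w+j$ corresponds to the pattern $\mathbf j:=(j,j,j,j)$. For $p\in\{0,1\}$,
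\[
G(P_p,w+j)=\E_{h\in\Z_k}\bigl[\varphi(\mathbf j)-\varphi(\mathbf j+he_p)\bigr].
\]
Since $g_p$ has mean zero, Lemma~\ref{lem:additive} shows that this differs from $g_p(j)$ by at most $2s(F)$. By~\eqref{eq:g-bound}, the difference is also at most $2|P_p|/L=\rho$. Its square is therefore at most $2\rho\,s(F)$. As $w+j$ is a uniform affine function independent of $y$, we obtain
\begin{equation}\label{eq:half}
\|g_p(j)\|\le\|G(P_p,w)\|+\sqrt{2\rho\sigma_t}
\qquad(p=0,1).
\end{equation}

Next we split the contribution of $S$. The affine function $w+jx_t$ corresponds to the pattern $(0,j,0,j)$, so
\[
G(S,w+jx_t)=\E_{h\in\Z_k}\bigl[\varphi(0,j,0,j)-\varphi(h,j+h,0,j)\bigr].
\]
By Lemma~\ref{lem:additive}, this differs from $g_0(0)+g_1(j)$ by at most $4s(F)$. The difference is also at most $2\rho$, so its square is at most $8\rho\,s(F)$. The function $w+jx_t$ is again uniform and independent of $y$. Hence
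\begin{equation}\label{eq:whole}
\sqrt{\rho V_{t-1}}=\|G(S,w+jx_t)\|\le\|g_0(0)+g_1(j)\|+\sqrt{8\rho\sigma_t}.
\end{equation}

Given $F$, the term $g_0(0)=G(P_0,w)$ is constant, while $g_1(j)$ has mean zero. The two terms are thus orthogonal. Moreover, $S_t(y)$ is a uniformly random one of $P_0$ and $P_1$, so
\begin{equation}\label{eq:children}
\|G(P_0,w)\|^2+\|G(P_1,w)\|^2=2\,\E\,G(S_t(y),w)^2=\rho V_t.
\end{equation}
Using~\eqref{eq:half} and the triangle inequality in $\R^2$, we get
\[
\|g_0(0)+g_1(j)\|
=\bigl(\|G(P_0,w)\|^2+\|g_1(j)\|^2\bigr)^{1/2}
\le\sqrt{\rho V_t}+\sqrt{2\rho\sigma_t}.
\]
Substitute this into~\eqref{eq:whole} and divide by $\sqrt\rho$. The first claim follows because $\sqrt2+\sqrt8<5$.

Finally, each $S_m(y)$ is a single point, so $V_m\le2^m/L^2=1/L$. Summing the first claim over the depths gives the second.
\end{proof}

We now pass from the potential to the variance on all of $\Omega$. Put $K:=2600\,(k!)^4$.

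\begin{lemma}[Variance of a certificate]\label{lem:variance}
For every certificate and every $i\in[k]$,
\[
\Var_\mu f_i\le\frac{50}L+Km^2\sigma .
\]
\end{lemma}

\begin{proof}
We first treat affine functions. Let $a(w):=\E_jf(w+j)$, so that $f(w)=a(w)+G(Q,w)$. For a frame $F=(w,t,y)$ and $h\in\Z_k$,
\[
a(w+hx_t)-a(w)=\E_j\bigl[\varphi(j,j+h,j,j+h)-\varphi(j,j,j,j)\bigr].
\]
Apply Lemma~\ref{lem:additive} inside the expectation. The terms involving $g_1$ and $g_3$ average to zero, so the absolute value is at most $4s(F)$. It is also at most $1$. Thus, for independent uniform $w$ and $h$,
\[
\|a(w+hx_t)-a(w)\|\le2\sqrt{\sigma_t}.
\]
Adding a constant to $w$ does not change $a(w)$. Adding an independent uniform constant and independent uniform multiples of $x_1,\ldots,x_m$, one at a time, turns $w$ into an independent copy $w^*$. Every intermediate function is uniform. Writing $\bar a:=\E a(w)$, we get
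\[
\|a(w)-\bar a\|\le\|a(w)-a(w^*)\|\le2\Lambda.
\]
Since $\|G(Q,w)\|=\sqrt{V_0}$, Lemma~\ref{lem:potential} yields
\begin{equation}\label{eq:affine}
\|f(w)-\bar a\|\le L^{-1/2}+7\Lambda .
\end{equation}

Now fix a depth $t$, and let $(F,c)$ be uniform among the elements of $\Omega$ of that depth. The pattern $(c_2,c_3,c_2,c_3)$ corresponds to the uniform affine function $w':=w+c_2(1-x_t)+c_3x_t$. Define $R$ by
\[
\varphi(c)=f(w')+\bigl(g_0(c_0)-g_0(c_2)\bigr)+\bigl(g_1(c_1)-g_1(c_3)\bigr)+R .
\]
Lemma~\ref{lem:additive} gives $|R|\le4s(F)$. The Lipschitz property and~\eqref{eq:g-bound} give $|R|\le2$. Hence $\|R\|\le\sqrt{8\sigma_t}\le3\Lambda$.

Each coordinate of $c$ is uniform and independent of $F$. By~\eqref{eq:half}, \eqref{eq:children}, and $\rho\le1$, each of the four terms involving $g_0$ or $g_1$ has norm at most
\[
\sqrt{V_t}+\sqrt{2\sigma_t}\le L^{-1/2}+\tfrac{13}2\Lambda .
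\]
Together with~\eqref{eq:affine}, this shows that $\|\varphi(c)-\bar a\|\le5L^{-1/2}+36\Lambda$. The constant $\bar a$ does not depend on $t$. Squaring, averaging over $t$, and applying~\eqref{eq:Lambda}, we conclude that
\[
\Var_\mu f_i\le\frac{50}L+2592\,\Lambda^2\le\frac{50}L+Km^2\sigma. \qedhere
\]
\end{proof}

The slack lowers the mean of a certificate, and this pays for its effect on the variance. We obtain the transportation inequality~\eqref{eq:goal}.

\begin{lemma}[Coupling in one block]\label{lem:transport}
Any distributions $\nu_1,\ldots,\nu_k$ on $\Omega$ have a coupling $(\omega_1,\ldots,\omega_k)$ with
\[
\E\cost\bigl(A(\omega_1),\ldots,A(\omega_k)\bigr)\le\frac1L+kKm^2\sum_{i=1}^k\KL(\nu_i\|\mu).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:duality} to the laws of $A(\omega)$ under $\nu_1,\ldots,\nu_k$. Lift the resulting coupling $(A_1,\ldots,A_k)$ to $\Omega$ by drawing $\omega_i$ from $\nu_i$ conditioned on $A(\omega_i)=A_i$. Let $(f_1,\ldots,f_k)$ be the accompanying certificate, and put $\theta:=1/(kKm^2)$. By Fact~\ref{fact:entropy} and Lemma~\ref{lem:variance}, the expected cost is at most
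\begin{align*}
\sum_i\E_{\nu_i}f_i
&\le-\sigma+k\theta\Bigl(\frac{50}L+Km^2\sigma\Bigr)+\frac1\theta\sum_i\KL(\nu_i\|\mu)\\
&=\frac{50}{Km^2L}+kKm^2\sum_i\KL(\nu_i\|\mu).
\end{align*}
The first term in the last line is at most $1/L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tradeoff}}\label{subsec:proof}

The SDP solution will come from the following lemma, which turns a distribution on approximate covers into a feasible solution. Its proof is in Appendix~\ref{app:local}.

\begin{lemma}[Local distributions]\label{lem:local}
Let $H=(V,E)$ be a $k$-uniform hypergraph on $n$ vertices, where $k\ge3$. Let $X\subseteq V$ be a random set with $\Pr[X\cap e=\varnothing]\le\varepsilon$ for every $e\in E$. Then, for every $r\ge k$, there is a realizable level-$r$ solution of value at most $\E|X|+2(8r)^r\varepsilon n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Set
\[
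m:=\lceil\log_2(2/\varepsilon)\rceil,
\qquad
B:=\Bigl\lfloor\frac{\log n}{16\,m\log k}\Bigr\rfloor,
\qquad
N:=|\Omega|^B .
\]
Since $\varepsilon\le1/4$, we have $1/L\le\varepsilon/2$ and $m\le3\log(1/\varepsilon)\le3\log\log n$. For large $n$, it follows that $B\ge\log n/(32\,m\log k)$. By~\eqref{eq:size}, $N\le\sqrt n$.

\paragraph{The hypergraph.}
The labels are the elements of $[B]\times Q$. A \emph{word} $z=(z_1,\ldots,z_B)\in\Omega^B$ determines the set of labels
\[
A_z:=\{(b,x):b\in[B],\ x\in A(z_b)\}.
\]
Take $n$ vertices and assign a word $z(v)$ to each vertex $v$, using every word at most $\lceil n/N\rceil$ times. Distinct vertices $v_1,\ldots,v_k$ form an edge if the sets $A_{z(v_1)},\ldots,A_{z(v_k)}$ leave at most an $\varepsilon$ fraction of the labels uncovered.

\paragraph{The SDP value.}
Choose a uniform label $\ell$, and let $X:=\{v:\ell\in A_{z(v)}\}$. By the definition of an edge, $X$ misses any given edge with probability at most $\varepsilon$. By~\eqref{eq:size}, for large $n$,
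\[
\E|X|\le\Bigl\lceil\frac nN\Bigr\rceil\frac Nk\le\frac{n+\sqrt n}k\le\Bigl(\frac1k+\varepsilon\Bigr)n.
\]
Lemma~\ref{lem:local} now gives a realizable level-$r$ solution of value at most $(1/k+3(8r)^r\varepsilon)n$.

\paragraph{The independence number.}
Let $I$ be an independent set, and let $W\subseteq\Omega^B$ consist of the words assigned to at least $k$ vertices of $I$. With $\delta:=|W|/N$, we have
\begin{equation}\label{eq:I}
|I|\le|W|\Bigl\lceil\frac nN\Bigr\rceil+(k-1)N\le\delta n+k\sqrt n .
\end{equation}
Any $k$ words of $W$, with repetitions allowed, are the words of $k$ distinct vertices of $I$. They must therefore leave more than an $\varepsilon$ fraction of the labels uncovered.

Suppose that $W\ne\varnothing$, and let $Z$ be uniform on $W$. Write $\nu_b(\cdot\mid z_{<b})$ for the law of $Z_b$ given that the first $b-1$ symbols of $Z$ are $z_{<b}$. The chain rule for relative entropy gives
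\begin{equation}\label{eq:chain}
\sum_{b=1}^B\E\,\KL\bigl(\nu_b(\cdot\mid Z_{<b})\,\big\|\,\mu\bigr)=\log\frac1\delta .
\end{equation}
We construct random words $Z^1,\ldots,Z^k$ one block at a time. Given their first $b-1$ symbols, draw $(Z^1_b,\ldots,Z^k_b)$ from the coupling that Lemma~\ref{lem:transport} provides for
\[
\nu_b(\cdot\mid Z^1_{<b}),\ \ldots,\ \nu_b(\cdot\mid Z^k_{<b}).
\]
Each $Z^i$ receives its next symbol from the correct conditional law, so each $Z^i$ is uniform on $W$. The fraction of labels that these words leave uncovered is the average of their costs in the $B$ blocks. Taking expectations and using~\eqref{eq:chain}, we find
\[
\varepsilon
<\frac1B\sum_{b=1}^B\E\cost\bigl(A(Z^1_b),\ldots,A(Z^k_b)\bigr)
\le\frac\varepsilon2+\frac{k^2Km^2}B\log\frac1\delta .
\]
Therefore
\[
\log\frac1\delta
\ge\frac{\varepsilon B}{2k^2Km^2}
\ge\frac{\varepsilon\log n}{64\,k^2K\,m^3\log k}
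\ge\frac{c\,\varepsilon\log n}{\log^3(1/\varepsilon)},
\qquad
c:=\frac1{1728\,k^2K\log k}.
\]
So $\delta\le n^{-c\varepsilon/\log^3(1/\varepsilon)}$, and this also holds when $W$ is empty. Since $c\varepsilon/\log^3(1/\varepsilon)\le1/2$, inequality~\eqref{eq:I} gives $|I|\le(k+1)\,n^{1-c\varepsilon/\log^3(1/\varepsilon)}$.
\end{proof}

\section*{Acknowledgments}

\paragraph{Statement of AI Use.}
The proofs and the text of this paper were produced by an AI model. They have not been independently refereed.

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

We set to zero the moments indexed by non-independent sets, as in Shearer's construction for the local lemma~\cite{She85}. This may create small negative probabilities. We absorb them by mixing in a fixed reference solution, following the smoothing idea of Raghavendra and Steurer~\cite{RS09}.

\begin{proof}
Put $\eta:=2(8r)^r\varepsilon$ and $q:=1/(4r)$. If $\eta\ge1$, the integral solution that takes every vertex suffices. Assume that $\eta<1$.

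Define a distribution $P$ on $\{0,1\}^V$ as follows. With probability $1-\eta$, output the indicator of $X$. With probability $\eta$, output independent bits, each equal to $0$ with probability $q$. For $T\subseteq V$, let $\pi(T):=\Pr[X\cap T=\varnothing]$, and define
\[
\zeta(T):=
\begin{cases}
(1-\eta)\pi(T)+\eta q^{|T|}&\text{if $T$ is independent},\\
0&\text{otherwise}.
\end{cases}
\]
For independent $T$, this is the probability under $P$ that all variables in $T$ vanish.

Let $|S|\le r$, and identify an assignment in $\{0,1\}^S$ with its set $T\subseteq S$ of zeros. Define
\begin{equation}\label{eq:mobius}
D_S(T):=\sum_{T\subseteq T'\subseteq S}(-1)^{|T'\setminus T|}\,\zeta(T').
\end{equation}
By M\"obius inversion, $D_S$ is the unique signed measure on $\{0,1\}^S$ that gives mass $\zeta(T)$ to the event that all variables in $T$ vanish, for every $T\subseteq S$. Its total mass is $\zeta(\varnothing)=1$, and uniqueness shows that the measures $D_S$ have consistent marginals. If $T$ contains an edge, then every term of~\eqref{eq:mobius} is zero. Hence $D_S$ is supported on assignments that cover all edges inside $S$.

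We next show that $D_S(T)\ge0$ when $T$ is independent. Write $D_S(T)=(1-\eta)D'+\eta D''$, where $D'$ collects the terms involving $\pi$ and $D''$ collects the powers of $q$.

The sum of $(-1)^{|T'\setminus T|}\pi(T')$ over all $T\subseteq T'\subseteq S$ equals $\Pr[S\setminus X=T]\ge0$. We obtain $D'$ from this sum by deleting the terms for which $T'$ contains an edge. There are at most $2^r$ such terms, and each has absolute value at most $\varepsilon$. Thus $D'\ge-2^r\varepsilon$.

In $D''$, keep the term $T'=T$ and bound all other terms by their absolute values. This gives
\[
D''\ge q^{|T|}\bigl(2-(1+q)^r\bigr)\ge q^r\bigl(2-e^{1/4}\bigr)\ge\frac{q^r}2 .
\]
Consequently, $D_S(T)\ge-2^r\varepsilon+\eta q^r/2=0$. So the $D_S$ are probability distributions satisfying conditions~(i) and~(ii) of Definition~\ref{def:sdp}.

Since $k\ge3$, every set of at most two vertices is independent. The first and second moments of the $D_S$ therefore agree with those of $P$. Hence $M$ is the moment matrix of $P$, so it is positive semidefinite and the solution is realizable. Its value is at most $\E|X|+\eta n$.
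\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We choose $\varepsilon$ in Theorem~\ref{thm:tradeoff} just large enough to make the independent sets negligible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the constant in Theorem~\ref{thm:tradeoff}, and let $H$ be the hypergraph it provides for
\[
\varepsilon:=\frac2c\cdot\frac{(\log\log n)^4}{\log n}.
\]
For large $n$, we have $1/\log n\le\varepsilon\le1/4$, and so $\log(1/\varepsilon)\le\log\log n$. Therefore
\[
\alpha(H)\le(k+1)\,n\,e^{-2\log\log n}\le\frac n{\log n},
\]
which is the stated bound on $\tau(H)$. For every $r\ge k$, there is a realizable level-$r$ solution of value at most $(1/k+3(8r)^r\varepsilon)n$. This is the stated bound on the SDP value, with $C=6/c$. It follows that
\[
\frac{\tau(H)}{\sdp_r(H)}
\ge\frac{k\,(1-1/\log n)}{1+3k(8r)^r\varepsilon}
\ge k-O\Bigl((8r)^r\,\frac{(\log\log n)^4}{\log n}\Bigr).
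\]
In the other direction, $\sdp_r\ge\sdp_k$ for $r\ge k$. Lemma~\ref{lem:halperin} therefore bounds the gap of every $n$-vertex instance by $k-\Omega(\log\log n/\log n)$. Finally, $(8r)^r=(\log n)^{o(1)}$ when $r=o(\log\log n/\log\log\log n)$, which gives the last assertion.
\end{proof}

\end{document}
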